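\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\medskip}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\e}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\frA}{\mathfrak A}

\begin{document}
\title{Spectral Radius and Stable Rank\\ in Free Product $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
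\maketitle

\begin{abstract}
Let $\frA$ be a reduced free product of tracial $C^*$-algebras satisfying the
Avitzour condition, for example $C^*_{\red}(F_2)$. It is shown that the infimum
of the spectral radii $r(ua)$, over all unitaries $u\in\frA$, equals the
Fuglede--Kadison determinant of $a$. This is the sharp form of the estimate by
which Dykema, Haagerup and R\o rdam proved that $\frA$ has stable rank one.
Their theorem is also extended to free products with amalgamation over an
arbitrary unital $C^*$-algebra commuting with the Avitzour unitaries. The stable
rank is then $1$, $2$ or $\infty$, and each case is characterized, without
assuming simplicity, exactness or the existence of a trace.
\end{abstract}

\section*{Introduction}

The stable rank $\sr(A)$ of a unital $C^*$-algebra is the least $n$ for which
the left invertible columns of height $n$ over $A$ are dense \cite{Rf}. Thus
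$\sr(A)=1$ means that the group $\GL(A)$ of invertible elements is dense. Dykema,
Haagerup and R\o rdam \cite[Theorem 3.8]{DHR} proved this for the reduced free
product $(\frA,\tau)$ of algebras with faithful tracial states, provided that
there are unitaries $x$ in one factor and $y,z$ in another with
$\tau(x)=\tau(y)=\tau(z)=\tau(z^*y)=0$. This is the Avitzour condition
\cite{Av}. They combined a theorem of R\o rdam \cite{Ro} with the inequalities
\begin{equation}\label{chain}
\dist(a,\GL(\frA))\le\inf_{u\in\U(\frA)}r(ua)\le\|a\|_2,
\end{equation}
established for $a$ in a dense subalgebra. Here $r$ is the spectral radius.

Much has been added since. Dykema \cite{Dy} treated many free products that fail
the Avitzour condition, and Gerasimova and Osin \cite{GO} treated acylindrically
hyperbolic groups. Robert's selflessness \cite{Rob} implies both stable rank one
and strict comparison in the tracial case. Following \cite{AGKP} and \cite{Oz},
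it was proved under the Avitzour condition in \cite{FKOP}, and for classes of
simple amalgamated free products and tensor products in \cite{GKPT,GJKPR}. In the
non-simple case, Flores, Hayes, Manzoor and Schafhauser \cite{FHMS} obtain
$\sr\le2$ for algebras that are selfless relative to a centre-valued trace. These
include tracial Avitzour free products over a central amalgam.

Our first main result (Theorem \ref{thm-det}) evaluates the middle term of
(\ref{chain}). For every $a\in\frA$,
\begin{equation}\label{formula}
\inf_{u\in\U(\frA)}r(ua)=\Delta(a)=\exp\tau(\log|a|),
\end{equation}
the determinant of Fuglede and Kadison \cite{FK}. If $a$ is invertible, then the
whole spectrum of $ua$ can be brought arbitrarily close to the circle of radius
$\Delta(a)$. We have $\Delta(a)<\|a\|_2$ unless $a$ is a multiple of a unitary.
For instance, if $a=1+\lambda_g\in C^*_{\red}(F_2)$ with $g\ne e$, then the
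infimum is $1$, while (\ref{chain}) gives $\sqrt2$. A Haar unitary free from $a$
yields exactly $\|a\|_2$ \cite{HL}, so the unitaries in (\ref{formula}) have to
be adapted to $a$. For matrices, (\ref{formula}) follows from Horn's theorem
\cite{Ho}. To our knowledge it is new already for $C^*_{\red}(F_2)$.

Our second main result (Theorem \ref{thm-main}) replaces the scalars by an
arbitrary unital $C^*$-algebra $D$ commuting with $x,y,z$. The amalgamated free
product $A$ has infinite stable rank if it has a non-zero properly infinite
quotient, and $\sr(A)\le2$ otherwise. Moreover, $\sr(A)=1$ exactly when all
quotients are finite, all $K_1$-classes of quotients lift to $A$, and certain
subquotients not detected by $D$ have stable rank one. For $D=\bC$ this is the
theorem of \cite{DHR}. The last condition is often vacuous, and then we also
evaluate the first term of (\ref{chain}) (Theorem \ref{thm-dist}). It cannot be
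omitted in general: $A$ may have a Villadsen algebra as a corner of a quotient.

Both proofs use projections onto sets of words with a given beginning, in the
tradition of Powers \cite{Po}, Avitzour \cite{Av} and Ozawa \cite{Oz}; see also
\cite{FKOP}. From \cite{DHR} we take the choice of long separating words, and
from \cite{Ro} the reduction of the density problem to contractions. Neither
rapid decay nor strict comparison is used.

Section \ref{sec-1} proves (\ref{formula}) for $C^*_{\red}(F_2)$. Section
\ref{sec-2} prepares the general case, and Section \ref{sec-3} contains the two
main theorems. Section \ref{sec-4} treats tensor products and gives examples
concerning the hypotheses. Section \ref{sec-5} contains the distance formula and
says what is left open.

\section{A special case}\label{sec-1}

For a tracial state $\tau$ put
$\Delta(a)=\lim_{\delta\downarrow0}\exp\tau(\log(|a|+\delta))$. By \cite{FK},
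$\Delta$ is multiplicative and $\Delta(a)\le r(a)$. Hence $r(ua)\ge\Delta(a)$ for
every unitary $u$.

\begin{theorem}\label{thm-F2}
Let $\frA=C^*_{\red}(F_2)$. Then (\ref{formula}) holds for every $a\in\frA$. If
$a$ is invertible and $\e>0$, then there is a unitary $u$ such that
$\big||\zeta|-\Delta(a)\big|<\e$ for all $\zeta\in\spec(ua)$.
\end{theorem}

The proof will use only that $\tau$ is a faithful trace, that $\sr(\frA)=1$
\cite{DHR}, that $\frA$ contains a Haar unitary, and the following property.
\begin{itemize}
\item[$(*)$] For any finitely many pairs $(p,q)$ of positive contractions with
$\tau(p^2)+\tau(q^2)<1$, there is one unitary $w\in\frA$ such that
$(1-p)^2+w^*(1-q)^2w$ is invertible for each pair.
\end{itemize}
This is a form of the general position of free projections, cf.\ \cite{ABH}.

\begin{lemma}\label{lem-star}
Let $\frA\subseteq B(\mathcal H)$. Suppose there are unitaries $w_n\in\frA$ and
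projections $P_n,Q_n\in B(\mathcal H)$ with $(1-P_n)w_n(1-Q_n)=0$, such that
$P_naP_n$ and $Q_naQ_n$ tend to $0$ in norm whenever $\tau(a)=0$. Then $(*)$
holds.
\end{lemma}

\bproof
For a unit vector $\xi$ we have $\|(1-P_n)w_n\xi\|\le\|Q_n\xi\|$, so
$1\le\|Q_n\xi\|^2+\|P_nw_n\xi\|^2$. The triangle inequality gives
\[
1\le\big(\|Q_np\|^2+\|P_nq\|^2\big)^{1/2}
+\big(\|(1-p)\xi\|^2+\|(1-q)w_n\xi\|^2\big)^{1/2}.
\]
The first term is at most $(\tau(p^2)+\tau(q^2))^{1/2}+o(1)$. Take $w=w_n$ with
$n$ large.
\eproof

For $F_2=\langle g,h\rangle$ take $w_n=\lambda_{g^nhg^{-n}}$, and let $P_n$ and
$Q_n$ project onto the words beginning with $g^nh$ and $g^nh^{-1}$ respectively.
If $\gamma\ne e$ and $n$ is large, then $g^{-n}\gamma g^n$ begins and ends with
$g^{\pm1}$, so $P_n\lambda_\gamma P_n=Q_n\lambda_\gamma Q_n=0$. Thus
$C^*_{\red}(F_2)$ has $(*)$.

The next lemma turns general position into approximate unitary equivalence. We
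write $1_S(h)$ for spectral projections.

\begin{lemma}\label{lem-mean}
Let $h,k$ be self-adjoint elements of a unital $C^*$-algebra
$B\subseteq B(\mathcal H)$, and let $\e>0$ and $0<\kappa\le1$. Suppose that
\[
1_{(-\infty,t+\e)}(h)+1_{(t,\infty)}(k)\ge\kappa\qquad(t\in\bR),
\]
and that the same holds with $h$ and $k$ interchanged. Then
$\inf_{u\in\U(B)}\|uhu^*-k\|\le\e$.
\end{lemma}

\bproof
Let $N>0$ and put $Y=e^{Nh}$, $Z=e^{Nk}$, $R=\max(\|h\|,\|k\|)$. Given a unit
vector $\xi$, let $t$ be least with $\|1_{(t,\infty)}(k)\xi\|^2\le\kappa/2$. Then
$\|1_{[t,\infty)}(k)\xi\|^2$ and $\|1_{(-\infty,t+\e)}(h)\xi\|^2$ are both at
least $\kappa/2$. So for all $\xi$,
\begin{equation}\label{prod}
\langle Z\xi,\xi\rangle\langle Y^{-1}\xi,\xi\rangle\ge c^2\|\xi\|^4,
\qquad c=\tfrac12\kappa e^{-N\e/2}.
\end{equation}

Let $X=Y^{-1/2}(Y^{1/2}ZY^{1/2})^{1/2}Y^{-1/2}$. This is the geometric mean of
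$Y^{-1}$ and $Z$, the unique positive solution of $XYX=Z$. With
$K=X^{1/2}YX^{1/2}$ we have
\[
Z=X^{1/2}KX^{1/2},\qquad Y^{-1}=X^{1/2}K^{-1}X^{1/2}.
\]
As $K^2$ is similar to $YZ$, the spectrum of $\log K$ lies in $[-NR,NR]$. Divide
this interval into at most $2NR+1$ intervals of length at most $1$, and let $F_j$
be the corresponding spectral projections.

For $\eta$ in the range of $F_j$ we have
$\langle K\eta,\eta\rangle\langle K^{-1}\eta,\eta\rangle\le4\|\eta\|^4$.
Applying (\ref{prod}) to $\xi=X^{-1/2}\eta$ gives $\|X^{-1/2}F_j\|^2\le2/c$.
Summing over $j$,
\[
\|X^{-1}\|\le C_N:=2(2NR+1)/c.
\]
Interchanging $h$ and $k$ replaces $X$ by $X^{-1}$, so also $\|X\|\le C_N$.

Let $u\in B$ be the unitary in the polar decomposition of $XY^{1/2}$. Then
$Z=uY^{1/2}X^2Y^{1/2}u^*$, whence $C_N^{-2}uYu^*\le Z\le C_N^2uYu^*$. The
logarithm is operator monotone, so $\|uhu^*-k\|\le\frac2N\log C_N$. This tends to
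$\e$ as $N\to\infty$.
\eproof

Statements like the following are usually derived from strict comparison and
stable rank one, cf.\ \cite{JST}.

\begin{lemma}\label{lem-orbit}
Assume $(*)$. Let $h_n,k_n\in\frA$ be self-adjoint of norm at most $R$, and
suppose that the distributions of both sequences converge weakly to a measure
$\mu$ with support $[-R,R]$. Then $\inf_{u\in\U(\frA)}\|uh_nu^*-k_n\|\to0$.
\end{lemma}

\bproof
Fix $\e>0$. For each $s\in\e\bZ$ with $[s,s+\e]\subseteq[-R,R]$ choose continuous
$f_s,g_s:\bR\to[0,1]$ such that $f_s=1$ on $[s+\e,\infty)$, $g_s=1$ on
$(-\infty,s]$, $f_s=0$ on $(-\infty,s+\frac23\e]$ and $g_s=0$ on
$[s+\frac13\e,\infty)$. Then $\int(f_s^2+g_s^2)\,d\mu<1$. So for large $n$,
property $(*)$ applies to all the pairs $(f_s(h_n),g_s(k_n))$ and
$(g_s(h_n),f_s(k_n))$.

We get a unitary $w$ and $\kappa\in(0,1]$ such that $h=wh_nw^*$ and $k=k_n$
satisfy the two inequalities of Lemma \ref{lem-mean} at $t=s$. For all other
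$s\in\e\bZ$ one of the two projections equals $1$. By monotonicity the
inequalities hold for all real $t$ with $2\e$ in place of $\e$. Hence the infimum
is at most $2\e$.
\eproof

The last lemma is an approximate, non-commutative version of Kwapie\'n's theorem
that a bounded function of mean zero is a coboundary \cite{Kw}. It is essential
that the bound on $k_n$ does not depend on $n$.

\begin{lemma}\label{lem-cob}
Assume that $\frA$ has $(*)$ and contains a Haar unitary. Let $h=h^*\in\frA$ with
$\tau(h)=0$. There are self-adjoint $k_n\in\frA$ with $\|k_n\|\le\|h\|+1$, and
unitaries $v_n\in\frA$, such that
\[
\|hk_n-k_nh\|\to0,\qquad\|v_n(k_n+h)v_n^*-k_n\|\to0.
\]
\end{lemma}

\bproof
Put $R=\|h\|+1$ and fix $0<\delta<1$. The weak closure $M$ of $\frA$ in the GNS
representation has no minimal projections, since it is finite and contains a Haar
unitary. Choose $s_1<\dots<s_m$ and non-zero projections $e_i\in M$ with sum $1$
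such that $h_0=\sum s_ie_i$ has trace zero and $\|h-h_0\|<\delta$.

We construct random variables $\xi,\zeta$ such that $\xi$ is distributed as
$h_0$, and $\zeta$ and $\zeta+\xi$ have the same distribution $\mu$, with support
$[-R,R]$. The distribution of $h_0$ is a finite mixture of the point mass at $0$
and of mean zero distributions on two points $\alpha>0>-\beta$, where
$\alpha+\beta<2R$. It suffices to treat these and then mix.

For the point mass take $\zeta$ uniform on $[-R,R]$. For two points let $\zeta_0$
be uniform on $[0,\alpha+\beta]$. Put $\xi=\alpha$ if $\zeta_0<\beta$ and
$\xi=-\beta$ otherwise. Then $\zeta_0+\xi$ is again uniform on
$[0,\alpha+\beta]$. Obtain $\zeta$ by adding to $\zeta_0$ an independent variable
uniform on $[-R,R-\alpha-\beta]$. In all cases the conditional distribution of
$\zeta$ given $\xi=s_i$ has support $[-R,R]\cap[-R-s_i,R-s_i]$. Its quantile
function $\varphi_i$ on $[0,1]$ is therefore continuous.

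Take $0<\eta<\delta$ smaller than all gaps $s_{i+1}-s_i$. Define
$\varphi,\psi:\bR\to[-R,R]$ by
\[
\varphi(s_i+\eta t)=\varphi_i(t),\qquad
\psi(s_i+\eta t)=\varphi_i(t)+s_i\qquad(0\le t\le1),
\]
extended affinely across the gaps and by constants at both ends. Then
$|\psi(s)-\varphi(s)-s|\le3\delta$ on $[s_1-3\delta,s_m+3\delta]$.

Choose self-adjoint $\theta_i\in e_iMe_i$ uniformly distributed on $[0,1]$ for
the normalized trace of that corner, and put $h_1=h_0+\eta\sum\theta_i$. Both
$\varphi(h_1)$ and $\psi(h_1)$ have distribution $\mu$. By Kaplansky's density
theorem, $h_1$ is a strong limit of self-adjoint elements $h'\in\frA$ with
$\|h'-h\|\le2\delta$. Lemma \ref{lem-orbit} gives such an $h'$ and a unitary $v$
with $\|v\psi(h')v^*-\varphi(h')\|<\delta$. For $k=\varphi(h')$ we obtain
$\|hk-kh\|\le4R\delta$ and $\|v(k+h)v^*-k\|<6\delta$. Let $\delta\to0$.
\eproof

\noindent{\bf Proof of Theorem \ref{thm-F2}:}
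Let $\delta>0$, or $\delta=0$ if $a$ is invertible. Write $|a|+\delta=\rho e^h$
with $\rho=\Delta(|a|+\delta)$, so that $\tau(h)=0$. Then $|a|=\rho e^hc$, where
the contraction $c=|a|(|a|+\delta)^{-1}$ is a continuous function of $h$. Since
$\sr(\frA)=1$, there are unitaries $u_n$ with $u_na\to|a|$.

Take $k_n,v_n$ from Lemma \ref{lem-cob}. The $k_n$ are bounded and asymptotically
commute with $h$ and $c$, so
\[
e^{-k_n}(v_nu_na)e^{k_n}=\rho\,e^{-k_n}v_ne^{h+k_n}c+o(1)=\rho\,v_nc+o(1).
\]
Hence $\limsup r(v_nu_na)\le\rho$, and $\rho\to\Delta(a)$ as $\delta\to0$. If
$\delta=0$, then $c=1$ and $v_nu_na$ is similar to an element within $o(1)$ of
$\Delta(a)v_n$. This gives the statement about the spectrum.
\eproof

\section{Preliminaries for amalgamated free products}\label{sec-2}

\subsection{Words and projections}

Let $D$ be a unital $C^*$-algebra, contained unitally in $C^*$-algebras $A_i$,
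and let $E_i:A_i\to D$ be conditional expectations with faithful GNS
representations. Let $(A,E)$ be their reduced amalgamated free product
\cite[\S4.7]{BO}. It acts faithfully on a Hilbert $D$-module $\mathcal X$ with
cyclic vector $\Omega$, and $E(a)=\langle\Omega,a\Omega\rangle$.

A reduced word is a product of letters from the kernels of the $E_i$, with
neighbouring letters from different factors. Elements of $D$ count as words of
length $0$. Let $\Pi_i$ be the projection onto the tensors in $\mathcal X$ that
begin in $A_i$. These projections are mutually orthogonal and commute with $D$.
If a reduced word $\omega$ begins in $A_i$ and ends in $A_j$, then
\begin{equation}\label{fock}
(1-\Pi_i)\,\omega\,(1-\Pi_j)=0.
\end{equation}

We say that the {\em Avitzour condition} holds if, for two of the factors, there
are unitaries $x\in A_1$ and $y,z\in A_2$ that commute with $D$, satisfy
$E_1(x\cdot x^*)=E_1$ and $E_2(y\cdot y^*)=E_2(z\cdot z^*)=E_2$, and have
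\[
E(x)=E(y)=E(z)=E(z^*y)=0.
\]
We assume this from now on. For $D=\bC$ and traces it is the condition in the
introduction. It passes to $M_N(A)$, the free product of the $M_N(A_i)$ over
$M_N(D)$.

Conjugation by $x$, $y$ or $z$ preserves $E$ on all of $A$. Indeed, it takes a
reduced word with a letter outside the relevant factor to a sum of reduced words
of positive length.

\begin{lemma}\label{lem-words}
There are unitaries $p_j,w_{jl}\in A$ and projections $Q_j$ on $\mathcal X$
$(j,l\ge1)$, all commuting with $D$ and depending on a parameter $n$, such that:
\begin{itemize}
\item[(i)] the $Q_j$ are mutually orthogonal, $Q_j\Omega=0$, and
$(1-Q_j)w_{jl}(1-Q_l)=0$;
\item[(ii)] for each $a\in A$, as $n\to\infty$,
\[
\|Q_jaQ_l-\delta_{jl}E(a)Q_j\|\to0,\qquad
\|E(p_j^*ap_l)-\delta_{jl}E(a)\|\to0.
\]
\end{itemize}
\end{lemma}

\bproof
Put
\[
p_j=(xy)^nxz(xy)^jxz,\qquad Q_j=p_j(1-\Pi_2)p_j^*,\qquad w_{jl}=p_jxp_l^*.
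\]
By (\ref{fock}), $Q_j\le\Pi_1$, so $Q_j\Omega=0$. Also
$(1-Q_j)w_{jl}(1-Q_l)=p_j\Pi_2x\Pi_2p_l^*=0$.

Let $\mathcal R$ be the span of the reduced words that begin and end in $A_2$.
Let $a$ be a reduced word of length $s\le n$, and let $q,q'$ arise from $p_j,p_l$
by deleting at most $n-s$ initial letters from each. We show by induction on $s$
that $q^*aq'\in\mathcal R+\delta_{jl}D$.

If $s=0$, then $q^*aq'=aq^*q'$. Each of $q,q'$ contains $z$ exactly twice, once
at the end, and the distance between the two occurrences determines $j$,
respectively $l$. So either $q=q'$ and $j=l$, or neither word is an initial
segment of the other. In the latter case cancel the common initial segment, and
merge $y^*z$ or $z^*y$ into one letter if these meet. What remains lies in
$\mathcal R$.

Let $s>0$. If $q$ and $a$ begin in the same factor, absorb the last letter of
$q^*$ into the first letter of $a$. Do the same on the right with $q'$. Split
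each new letter into its expectation and a centred part. One of the resulting
terms lies in $\mathcal R$. In the others, $a$ is replaced by a shorter reduced
word and $q,q'$ have lost at most one letter each, so the induction hypothesis
applies.

In particular $p_j^*ap_l\in\mathcal R+\delta_{jl}D$, and the component in $D$ is
$E(p_j^*ap_l)=\delta_{jl}E(a)$. By (\ref{fock}) we get
$Q_jaQ_l=\delta_{jl}E(a)Q_j$ for words of length at most $n$. This proves (ii),
and $a=1$ gives the orthogonality.
\eproof

\begin{lemma}\label{lem-exc}
Let $w=w_{12}$, let $\psi:\bT\to[0,1]$ be continuous, and let $a\in A$.
\begin{itemize}
\item[(i)] $E(\psi(w))=\int_\bT\psi$.
\item[(ii)] $\limsup_n\|\psi(w)(a-E(a))\psi(w)\|\le2\|a-E(a)\|\,\|\psi\|_{L^2}$.
\item[(iii)] $E(I)\subseteq I$ for every closed two-sided ideal $I$ of $A$.
\end{itemize}
\end{lemma}

\bproof
Put $F=1-Q_1-Q_2$. By Lemma \ref{lem-words}(i), $w^mF=Q_1w^mF$ for $m\ge1$. So
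$Fw^mF=0$ for $m\ne0$. This gives (i), since $F\Omega=\Omega$, and it gives
$\|F\psi(w)\|\le\|\psi\|_{L^2}$. Let $a^\circ=a-E(a)$. Then
$(1-F)a^\circ(1-F)\to0$, and (ii) follows.

Next, $a^\circ=(1-Q_1)a^\circ+Q_1a^\circ(1-Q_1)+o(1)$, and the operators
$w_{j1}(1-Q_1)$ have orthogonal ranges. Hence
\[
\Big\|\frac1N\sum_{j=1}^Nw_{j1}aw_{j1}^*-E(a)\Big\|\le\frac{2\|a^\circ\|}{\sqrt N}+o(1),
\]
which proves (iii).
\eproof

All ideals below are closed and two-sided. Call an ideal {\em $D$-supported} if
it has an approximate unit in $D$. Closed sums of such ideals are $D$-supported.
So each ideal $I$ contains a largest $D$-supported ideal, which we denote by
$I^\flat$. Note that $A^\flat=A$.

\subsection{Admissible contractions}

Let $B$ be any unital $C^*$-algebra. Call a contraction $b\in B$ {\em admissible}
if $b+c$ is invertible for some contraction $c$. This is unaffected by
multiplying $b$ by unitaries. The {\em defect ideals} of $b$ are the ideals
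generated by $1-b^*b$ and by $1-bb^*$. A contraction $b'$ {\em extends} $b$ if,
in every representation, $\|b\xi\|=\|\xi\|$ implies $b'\xi=b\xi$.

A boundary point of the spectrum is an eigenvalue in some representation. Hence,
for a contraction $b$ and a unitary $u$,
\begin{equation}\label{eigen}
b+u\in\GL(B)\iff b\xi=-u\xi\mbox{ forces $\xi=0$ in every representation.}
\end{equation}

In the next lemma, (i), (ii) and (v) are variants of arguments from \cite{Ro},
while (iii) and (iv) use standard constructions from dilation theory.

\begin{lemma}\label{lem-adm}
Let $b\in B$ be a contraction.
\begin{itemize}
\item[(i)] If $b$ is admissible, then $b+c$ and $b+u$ are invertible for some $c$
with $\|c\|<1$ and some unitary $u$.
\item[(ii)] If $b$ has an admissible extension, then $b$ is admissible.
\item[(iii)] If $b\oplus1_N$ is admissible, then so is $b$.
\item[(iv)] Let $0\le s\le1$ in $B$ with $1+sb$ invertible, and put
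$\sigma=(1-s^2)^{1/2}$. Then $m=s+\sigma b(1+sb)^{-1}\sigma$ is a contraction. If
$m$ is admissible, then so is $b$. If $s$ is a scalar less than $1$, then $m$ and
$b$ have the same defect ideals.
\item[(v)] Let $a\in B$ and $t>0$. If $a_t=a\max(|a|,t)^{-1}$ is admissible, then
$\dist(a,\GL(B))\le t$.
\end{itemize}
\end{lemma}

\bproof
(i) Shrink $c$ slightly and write $b+c=u|b+c|$. Then
$\mathrm{Re}(1+u^*b)\ge1-\|c\|>0$.

(ii) This follows from (i) and (\ref{eigen}).

(iii) Let $(b\oplus1_N)+c$ be invertible, where $c=(c_{ij})$ is a block matrix
with $\|c\|<1$. Then the Schur complement $b+c'$ is invertible, where
$c'=c_{11}-c_{12}(1+c_{22})^{-1}c_{21}$. For $\eta=-(1+c_{22})^{-1}c_{21}\xi$ we
have $c(\xi,\eta)=(c'\xi,-\eta)$, so $\|c'\|\le1$.

(iv) Consider
\[
T=\begin{pmatrix}s&\sigma\\\sigma&-s\end{pmatrix}
\begin{pmatrix}1&0\\0&b\end{pmatrix},
\]
in which the first factor is unitary. For $\eta=(1+sb)^{-1}\sigma\xi$ we have
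$T(\xi,\eta)=(m\xi,\eta)$. Comparing norms gives
\[
1-m^*m=\sigma(1+b^*s)^{-1}(1-b^*b)(1+sb)^{-1}\sigma.
\]
The same formula holds for $m^*$ and $b^*$. This proves the first and last
statements. If $m+c$ is invertible, then so is $T+\diag(c,-1)$, because $m+c$ is
its Schur complement. Now apply (iii).

(v) Put $b=a_t$ and $h=(|a|-t)_+$, so that $b^*bh=h$ and $a-bh=tb$. With $c$ as
in (i), the element $g=(1+cb^*)^{-1}(b+c)$ is invertible and $gh=bh$. So $bh$ is
the limit of the invertible elements $g(h+\e)$.
\eproof

\section{The main results}\label{sec-3}

We keep the notation of Section \ref{sec-2}. The plan is to move part of the
defect of a contraction into a separate summand, where it has the form $1-g_0$
with $g_0$ of a very simple kind. The first lemma deals with the resulting
matrix. Let $H=2^{-1/2}\big(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\big)$.

\begin{lemma}\label{lem-free}
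Let $m,k\in A$ be contractions with $k\ge0$ and $E(k)=\delta1$, where $\delta>0$.
Put $w=w_{12}$ and $\gamma=w_{34}$. For large $n$, the element
\[
\big(m\oplus(1-k)\big)+H\,\diag(w^*,\gamma w\gamma^*)\,H
\]
is invertible.
\end{lemma}

\bproof
We compute with bounded sequences in $n$ modulo null sequences. The projections
$\gamma Q_1\gamma^*$ and $\gamma Q_2\gamma^*$ are orthogonal, lie under $Q_3$ and
commute with $D$. So if $F,F'$ are among the four projections
$Q_1,Q_2,\gamma Q_1\gamma^*,\gamma Q_2\gamma^*$, then $FaF'$ equals $E(a)F$ for
$F=F'$ and $0$ otherwise. Put
\[
P=\diag(Q_1,\gamma Q_2\gamma^*),\quad Q=\diag(Q_2,\gamma Q_1\gamma^*),\quad
W=\diag(w,\gamma w^*\gamma^*),
\]
and $S=H(m\oplus(1-k))H$. Then $P_0=W(1-Q)W^*\le P$ and $QSP=0$. The diagonal
entries of $S^*S$ and $SS^*$ are at most $1-k/2$. Hence $\|SP\|$ and $\|QS\|$ are
at most $\rho=(1-\delta/2)^{1/2}$.

Now $(1-P_0)WS=WQS$. So $WS$ is triangular with respect to $P_0$, and its
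diagonal blocks have norm at most $\rho<1$. Thus $1+WS$ is invertible, and hence
so is $H(S+W^*)H$ for large $n$.
\eproof

Fix continuous functions $\chi,\chi_1,\chi_0:[0,1]\to[0,1]$ with $\chi=0$ on
$[0,\frac12]$, $\chi\chi_1=\chi_1$, $\chi_1\chi_0=\chi_0$ and $\chi_0(1)=1$. For
a contraction $b$ write $d=1-b^*b$ and $d'=1-bb^*$.

\begin{lemma}\label{lem-hole}
Let $b\in A$ be a contraction, and let $f_1\in D$ be a positive contraction lying
in both defect ideals of $b$. There are a positive contraction $k_1\in A$
commuting with $D$, and elements $v\in\overline{dA}$, $v'\in\overline{d'A}$, such
that $E(\chi_0(k_1))$ is a positive scalar and
\[
v^*v=v'^*v'=\chi(f_1k_1),\qquad\|v'^*bv\|\le\tfrac12.
\]
\end{lemma}

\bproof
Choose $a_j,a_j'$ $(1\le j\le N)$ such that $\sum a_j^*da_j$ and
$\sum a_j'^*d'a_j'$ are within $\frac1{16}$ of $f_1$. Put
\[
c=\sum_jd^{1/2}a_jp_j,\qquad c'=\sum_jd'^{1/2}a_j'p_{N+j}.
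\]
By Lemma \ref{lem-words}(ii) we can fix $n$ so that $E(c^*c)$ and $E(c'^*c')$ are
within $\frac18$ of $f_1$ and $\|E(c'^*bc)\|<\frac1{16}$.

Next choose $\psi:\bT\to[0,1]$ with maximum $1$ and small $L^2$-norm, and take
$w=w_{12}$ for a new, large value of $n$. Put $k_1=\psi(w)^2$ and $G=f_1k_1$. By
Lemma \ref{lem-exc}, $E(\chi_0(k_1))$ is a positive scalar, and we can arrange
that $c_1=c\psi(w)$ and $c_1'=c'\psi(w)$ satisfy
\[
\|c_1^*c_1-G\|<\tfrac14,\qquad\|c_1'^*c_1'-G\|<\tfrac14,\qquad
\|c_1'^*bc_1\|<\tfrac18.
\]
By \cite[Lemma 2.2]{KR} there are contractions $r,r'$ with
$r^*c_1^*c_1r=r'^*c_1'^*c_1'r'=(G-\frac14)_+$. Let
$\theta(t)=(\chi(t)/(t-\frac14))^{1/2}$ for $t\ge\frac12$, and $\theta(t)=0$
otherwise. Then $0\le\theta\le2$, and we take $v=c_1r\theta(G)$ and
$v'=c_1'r'\theta(G)$.
\eproof

\begin{lemma}\label{lem-move}
Let $b,v,v'$ be as in Lemma \ref{lem-hole}. Put $g_0=\chi_0(f_1k_1)$ and
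\[
b_1=(1-v'v'^*)^{1/2}\,b\,(1-vv^*)^{1/2}+v'v^*.
\]
\begin{itemize}
\item[(i)] $b_1$ is a contraction, and $b$ is admissible if $b_1\oplus(1-g_0)$ is.
\item[(ii)] If $0\le e\le1$ and $\|(b-1)(1-e)\|<\frac14$, then $1+(1-e)b_1$ is
invertible.
\end{itemize}
\end{lemma}

\bproof
We have $b_1=C'^*(b\oplus1)C$, where $C\xi=((1-vv^*)^{1/2}\xi,v^*\xi)$ and $C'$
is defined likewise from $v'$. These are isometries, so $b_1$ is a contraction.
If $\|b\alpha\|=\|\alpha\|$ in some representation, then $d\alpha=0=d'b\alpha$.
Therefore
\begin{equation}\label{iso}
v^*\alpha=0,\qquad v'^*b\alpha=0,\qquad b_1\alpha=b\alpha.
\end{equation}

(i) Put $g_1=\chi_1(f_1k_1)$, $v_1=vg_1^{1/2}$ and $v_1'=v'g_1^{1/2}$. Then
$v_1^*v_1=v_1'^*v_1'=g_1$ and $b_1v_1=v_1'$. Consider the unitary
\[
R=\begin{pmatrix}(1-v_1v_1^*)^{1/2}&v_1\\-v_1^*&(1-g_1)^{1/2}\end{pmatrix},
\]
and the unitary $R'$ built in the same way from $v_1'$. For $\alpha$ as in
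(\ref{iso}) and any $\beta$,
\[
R(\alpha,\beta)=(\alpha+v_1\beta,(1-g_1)^{1/2}\beta),\qquad
R'(b\alpha,\beta)=(b\alpha+v_1'\beta,(1-g_1)^{1/2}\beta).
\]
Since $g_0(1-g_1)^{1/2}=0$, the operator $b_1\oplus(1-g_0)$ takes the first
vector to the second. So $R'^*(b_1\oplus(1-g_0))R$ extends $b\oplus1$, and Lemma
\ref{lem-adm}(ii),(iii) applies.

(ii) If not, then by (\ref{eigen}) there is a unit vector with
$(1-e)b_1\xi=-\xi$. Comparing norms gives $b_1\xi=-\xi$, $e\xi=0$ and
$(b\oplus1)C\xi=-C'\xi$. Write $C\xi=(\alpha,\beta)$. Then
$\|b\alpha\|=\|\alpha\|$, so (\ref{iso}) yields
\[
\xi=C^*C\xi=\alpha+v\beta,\qquad\xi=C'^*C'\xi=-(b\alpha+v'\beta).
\]
Hence $\|b\xi+\xi\|^2=\|bv\beta-v'\beta\|^2\le2+2\|v'^*bv\|\le3$. But $e\xi=0$
implies $\|b\xi+\xi\|>\frac74$, which is a contradiction.
\eproof

\begin{proposition}\label{prop-core}
Let $b\in A$ be a contraction, and let $J$ be a $D$-supported ideal contained in
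both defect ideals of $b$. Suppose that $(b\oplus1_{N-1})+U$ is invertible modulo
$M_N(J)$ for some $N$ and some unitary $U\in M_N(A)$. Then $b$ is admissible.
\end{proposition}

\bproof
Replacing $A$ by $M_N(A)$ and $b$ by $U^*(b\oplus1_{N-1})$, we may assume that
$1+b$ is invertible modulo $J$. For a scalar $s\in(0,1)$, the element $m$ of
Lemma \ref{lem-adm}(iv) satisfies $m-1=(1-s)(b-1)(1+sb)^{-1}$. This tends to $0$
modulo $J$ as $s\to1$. So we may assume that $b-1$ has norm less than $\frac14$
in $A/J$.

By functional calculus on an element of an approximate unit, there are commuting
positive contractions $e,f,f_1\in J\cap D$ with
\[
fe=e,\qquad f_1f=f,\qquad\|(b-1)(1-e)\|<\tfrac14.
\]
Apply Lemmas \ref{lem-hole} and \ref{lem-move} to get $k_1$, $g_0$ and $b_1$. Let
$m$ be the contraction formed from $b_1$ and $s=1-e$ in Lemma \ref{lem-adm}(iv).
Then $(m-1)f=f(m-1)=m-1$. By Lemma \ref{lem-move}(i), and Lemma
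\ref{lem-adm}(iv) for $s\oplus0$, it is enough to show that $T=m\oplus(1-g_0)$ is
admissible.

Choose $w,\gamma$ by Lemma \ref{lem-free} for $m$ and $k=\chi_0(k_1)$. In the
commutative algebra $C^*(1,f,w)$ put $\alpha=1-f+fw^*$ and
$\beta=(1-\alpha^*\alpha)^{1/2}$. Define a unitary by
\[
u=H(1\oplus\gamma)\begin{pmatrix}\alpha&\beta\\-\beta&\alpha^*\end{pmatrix}
(1\oplus\gamma^*)H.
\]
Both $T$ and $u$ commute with $f$, and $\mathrm{Re}\,u\ge1-2f$.

Suppose that $T\xi=-u\xi$ in some representation. Then $\xi'=(1-f)\xi$ satisfies
the same equation, so $\|T\xi'\|=\|\xi'\|$. On $\xi'$ the operator $T$ agrees
with the positive contraction $1\oplus(1-g_0)$, so $T\xi'=\xi'$. Thus
$u\xi'=-\xi'$, which forces $f\xi'=\xi'$. Therefore $(1-f)^2\xi=0$, that is,
$f\xi=\xi$.

On such vectors $T$ acts as $m\oplus(1-k)$, and $u$ acts as
$H\diag(w^*,\gamma w\gamma^*)H$. Lemma \ref{lem-free} gives $\xi=0$. By
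(\ref{eigen}), $T+u$ is invertible.
\eproof

We recall two standard facts. Stable rank one passes to ideals, quotients,
corners and matrix algebras, and implies finiteness, while a properly infinite
unital algebra has infinite stable rank (see \cite{Rf}). If the $K_1$-class of a
unitary $V$ over $A/I$ comes from $K_1(A)$, then $V\oplus1_N$ lifts to a unitary
for some $N$.

\begin{theorem}\label{thm-main}
Let $A$ be a reduced amalgamated free product over a unital $C^*$-algebra $D$,
satisfying the Avitzour condition of Section \ref{sec-2}.
\begin{itemize}
\item[(a)] If $A$ has a non-zero properly infinite quotient, then
$\sr(A)=\infty$. Otherwise $\sr(A)\le2$.
\item[(b)] $\sr(A)=1$ if and only if the following hold for every proper ideal
$I$:
\begin{itemize}
\item[(i)] $A/I$ is finite;
\item[(ii)] $K_1(A)\to K_1(A/I)$ is surjective;
\item[(iii)] $I/I^\flat$ is zero or has stable rank one.
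\end{itemize}
\end{itemize}
\end{theorem}

\bproof
(a) The first statement holds because stable rank does not increase in quotients.
Assume that no non-zero quotient is properly infinite. Let $a\in M_2(A)$ have
second column zero, let $t>0$, and put $b=a_t$. Then $1-b^*b\ge0\oplus1$ is full.
So is $1-bb^*$, since otherwise $1\oplus1$ would be equivalent to a subprojection
of $1\oplus0$ over some non-zero quotient.

By Proposition \ref{prop-core}, applied in $M_2(A)$ with $J=M_2(A)$, $b$ is
admissible. Lemma \ref{lem-adm}(v) shows that $a$ is a limit of invertible
matrices. Their first columns are left invertible, so $\sr(A)\le2$.

(b) If $\sr(A)=1$, then (i) and (iii) are immediate. For (ii), approximate a lift
of an invertible matrix over $A/I$ by an invertible matrix.

Conversely, assume (i)--(iii). By Lemma \ref{lem-adm}(v) it suffices to prove
that every contraction $b$ is admissible. By (i) its two defect ideals coincide;
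call this ideal $I$. If $I=A$, apply Proposition \ref{prop-core} with $J=A$.

Otherwise $b$ is unitary modulo $I$. By (ii) there is a unitary $U_1\in M_N(A)$
such that $b'=U_1^*(b\oplus1_{N-1})\in1+M_N(I)$. By (iii), the image of $b'$ in
$M_N(A/I^\flat)$ is a limit of invertible elements, so it is admissible. Hence
its sum with some unitary $V$ is invertible. By (ii), some $V\oplus1_L$ lifts to
a unitary $U_2$. Then $(b\oplus1_{N+L-1})+(U_1\oplus1_L)U_2$ is invertible modulo
$I^\flat$, and Proposition \ref{prop-core} applies with $J=I^\flat$.
\eproof

\begin{corollary}\label{cor-simple}
If $D$ is simple, then $A$ is simple, and $\sr(A)=1$ if and only if $A$ is
finite.
\end{corollary}

\bproof
For a proper ideal $I$, Lemma \ref{lem-exc}(iii) gives $E(I)=0$. As $\Omega$ is
cyclic, $I=0$. Now use Theorem \ref{thm-main}(b).
\eproof

\begin{theorem}\label{thm-det}
Let $(\frA,\tau)$ be the reduced free product of a family of unital
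$C^*$-algebras with faithful tracial states, satisfying the Avitzour condition.
Then
\[
\inf_{u\in\U(\frA)}r(ua)=\Delta(a)\qquad(a\in\frA).
\]
If $a$ is invertible and $\e>0$, then there is a unitary $u$ such that
$\big||\zeta|-\Delta(a)\big|<\e$ for all $\zeta\in\spec(ua)$.
\end{theorem}

\bproof
Take $D=\bC$ in Section \ref{sec-2}. The trace $\tau$ is faithful, so
$\sr(\frA)=1$ by Corollary \ref{cor-simple}. The unitary $w_{12}$ is a Haar
unitary by Lemma \ref{lem-exc}(i). Lemma \ref{lem-star}, applied to $w_{12}$,
$Q_1$ and $Q_2$, gives $(*)$. So the proof of Theorem \ref{thm-F2} applies.
\eproof

\begin{corollary}
The conclusions of Theorem \ref{thm-det} hold in $C^*_{\red}(G_1*G_2)$ whenever
$|G_1|\ge2$ and $|G_2|\ge3$.
\end{corollary}

\bproof
Take for $x,y,z$ non-trivial group elements with $y\ne z$.
\eproof

\section{Examples and the Avitzour condition}\label{sec-4}

Let $\frA$ be as in Theorem \ref{thm-det}. For any unital $C^*$-algebra $D$, the
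minimal tensor product $D\otimes\frA$ is the free product of the algebras
$D\otimes A_i$ over $D$, and it satisfies the Avitzour condition.

\begin{proposition}\label{prop-tensor}
\begin{itemize}
\item[(i)] If every non-zero quotient of $D$ has a tracial state, then
$\sr(D\otimes\frA)\le2$. Otherwise $\sr(D\otimes\frA)=\infty$.
\item[(ii)] Suppose that $D$ or $\frA$ is exact. Then $I^\flat=I$ for every ideal
$I$ of $D\otimes\frA$. Moreover, $\sr(D\otimes\frA)=1$ if and only if, for every
proper ideal $J$ of $D$, the algebra $(D/J)\otimes\frA$ is finite and
$K_1(D\otimes\frA)\to K_1((D/J)\otimes\frA)$ is surjective.
\end{itemize}
\end{proposition}

\bproof
Let $I$ be a proper ideal and put $J=I\cap D$. By Lemma \ref{lem-exc}(iii) and
the faithfulness of $\mathrm{id}\otimes\tau$,
\begin{equation}\label{sandwich}
J\otimes\frA\subseteq I\subseteq\ker\big(D\otimes\frA\to(D/J)\otimes\frA\big).
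\end{equation}
So if the quotient by $I$ is properly infinite, then $D/J$ has no tracial state.

Conversely, if a unital algebra $B$ has no tracial state, then
$B\otimes C^*_{\red}(F_\infty)$ is properly infinite \cite[Theorem 2.4]{Ha}. By
Lemma \ref{lem-words}(i), non-trivial reduced words in $w_{12}$ and $w_{34}$ have
trace zero. So $\frA$ contains $C^*_{\red}(F_2)$, and hence
$C^*_{\red}(F_\infty)$, unitally. Now (i) follows from Theorem
\ref{thm-main}(a).

The outer terms of (\ref{sandwich}) agree if $\frA$ is exact. They also agree if
$D$ is exact, since $D$ is then locally reflexive \cite[Chapter 9]{BO}. This
gives (ii).
\eproof

For example, $\sr(C^*_{\red}(\Gamma\times(G_1*G_2)))\le2$ for every amenable
group $\Gamma$, when $|G_1|\ge2$ and $|G_2|\ge3$. This includes
$\Gamma=\bZ^\infty$, whose own $C^*$-algebra has infinite stable rank.

In the next two examples, $V$ is Villadsen's simple unital AH algebra of stable
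rank two \cite{Vi}. It has a tracial state $\tau_V$, and $K_1(V)=0$.

\begin{example}\label{ex-ghost}
{\rm Condition (iii) of Theorem \ref{thm-main}(b) cannot be omitted, even when
$D$ is central and the expectations are faithful and tracial. Let
$D=C(\{2,3,\dots,\infty\})$ and
\[
A_1=D\otimes C^*(\bZ_2),\qquad A_2=D\otimes C^*(\bZ_3)\otimes(\bC\oplus V).
\]
Over the point $n$ use the canonical traces on the group algebras, and the trace
$(1-\frac1n)\oplus\frac1n\tau_V$ on $\bC\oplus V$. Let $x$ and $y$ generate
$\bZ_2$ and $\bZ_3$, and put $z=y^2$.

The fibres $\frA_n$, $n<\infty$, are simple and tracial. They have $K_1=0$ by the
six-term exact sequence for free products \cite{FG}. In
$A_\infty=A/\bigoplus_n\frA_n$ the norm is the upper limit of the norms in the
$\frA_n$.

Let $e$ be the unit of $V$, a central projection in $A_2$. In the $n$th fibre
$\|e\Pi_1\|^2=1/n$. So (\ref{fock}) gives $\|e\omega e\|\le2\|\omega\|/\sqrt n$
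there, for reduced words $\omega$ that begin and end in $A_1$. Hence
$eA_\infty e=C^*(\bZ_3)\otimes V$, and $\sr(A)>1$. The quotient of $A_\infty$ by
the ideal generated by $e$ is the simple algebra
$C^*(x,y)=C^*_{\red}(\bZ_2*\bZ_3)$.

Thus every quotient of $A$ has a composition series of length at most three,
whose factors are direct sums of simple algebras with faithful densely defined
traces and $K_1=0$. So $K_1$ vanishes on every quotient, which gives (ii). It
also gives (i). Indeed, if an isometry is unitary modulo one ideal of the series,
then its defect projection has class zero in $K_0$ of that ideal, and so it
vanishes in the next factor. By Theorem \ref{thm-main}(a), $\sr(A)=2$.}
\end{example}

\begin{example}
{\rm It is not enough that $x,y,z$ normalize $D$. Let $D$ be the unitization of
$c_0(F_2)\otimes V$, with $F_2$ acting by translation. Then
$A=D\rtimes_{\red}F_2$ is the free product over $D$ of two crossed products by
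$\bZ$. It is a split extension of $C^*_{\red}(F_2)$ by its only non-trivial ideal
$V\otimes\mathcal K$, which is $D$-supported. The splitting gives (ii), and then
(i) follows as above. So (i)--(iii) hold, although $\sr(A)>1$.}
\end{example}

\section{Further results}\label{sec-5}

When condition (iii) is vacuous, the distance from any element to the invertibles
can be computed. Formulas of this kind for von Neumann algebras are due to Olsen
\cite{Ol}. For $a\in A$ and a proper ideal $I$, put
\[
m_I(a)=\max\big(\min\spec(|a|+I),\ \min\spec(|a^*|+I)\big).
\]
Say that $I$ {\em obstructs} $a$ unless $a+I$ is invertible and its $K_1$-class
comes from $K_1(A)$.

\begin{theorem}\label{thm-dist}
Let $A$ be as in Theorem \ref{thm-main}, and assume that $I^\flat=I$ for all
ideals $I$. Then, with $\sup\emptyset=0$,
\[
\dist(a,\GL(A))=\sup\{m_I(a)\mid I\mbox{ obstructs }a\}\qquad(a\in A).
\]
\end{theorem}

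\bproof
Let $a'$ be invertible with $\|a-a'\|<m_I(a)$. Modulo $I$, the element $a$ has a
one-sided inverse $l$ of norm $1/m_I(a)$. If $l$ is a left inverse, then
$a'=(1-(a-a')l)a$ modulo $I$. So $a+I$ is invertible with the same $K_1$-class as
$a'+I$. The case of a right inverse is symmetric. This proves the inequality
$\ge$.

Let $t$ exceed the supremum and put $b=a_t$. If a defect ideal $I$ of $b$ is
proper, then $m_I(a)\ge t$, so $I$ does not obstruct $a$. Then $b+I$ is unitary
and its class lifts to $K_1(A)$. In particular the two defect ideals coincide.
Proposition \ref{prop-core} applies with $J$ equal to this ideal, and Lemma
\ref{lem-adm}(v) gives $\dist(a,\GL(A))\le t$.
\eproof

\begin{remark}
{\rm Theorem \ref{thm-det} holds for every selfless tracial $C^*$-algebra
$(\frA,\tau)$. By \cite{Rob}, such an algebra has stable rank one, its weak
closure is a II$_1$ factor, and the diagonal embedding of $\frA$ in some
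ultrapower extends to the reduced free product $\frA*C(\bT)$. The Haar unitary in
Lemma \ref{lem-cob} served only to exclude minimal projections, so it remains to
check $(*)$.

Let $w$ generate $C(\bT)$, and let $P$ and $Q$ project onto the words beginning
with a positive, respectively negative, power of $w$. Then $(1-P)w(1-Q)=0$, and
$PaP=QaQ=0$ for centred $a\in\frA$. The proof of Lemma \ref{lem-star} shows that
the elements in $(*)$ are invertible for this $w$. They remain invertible for a
suitable unitary of $\frA$ taken from a family representing $w$.}
\end{remark}

Two natural questions remain unanswered here. We do not know whether the infimum
in (\ref{formula}) is attained. And we have not evaluated $\inf_ur(ua)$ over a
general amalgam $D$. There it is bounded below by $\Delta_\tau(a)$ for every
tracial state $\tau$ and by $m_I(a)$ for every proper ideal $I$, and we do not
know whether the supremum of these bounds is its value.

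\end{document}
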